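# The price of adaptivity in multivariate sensitivity analysis for matched observational studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Olson and Fogarty (2020) cast sensitivity analysis with $K$ outcomes as a game in which the researcher chooses a linear combination of test statistics and nature chooses a pattern of hidden bias. They calibrate the game by the chi-bar-squared limit of an upper bound on its value. We study the value itself. We give a necessary and sufficient condition for its worst-case null tail to be standard normal, so that optimizing over all combinations needs no correction for multiplicity. The condition holds at every $\Gamma>1$ for the usual scores of continuous outcomes. With $I$ matched sets and regular random scores, the normal calibration is correct if and only if $K=o\{(\Gamma-1)I^{1/2}\}$. For fixed $K$ and arbitrary scores satisfying a Lindeberg condition, we identify the smallest asymptotically valid critical value. We also give a multivariate one-sided sensitivity analysis for Neyman's weak null, a problem left open in their paper.

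## 1. On Adaptivity and Hidden Bias

A researcher who measures several outcomes would like to report the combination of them that best withstands hidden bias. She expects to pay for this freedom, since a statistic selected for being large needs a larger critical value. In a randomized experiment she does pay. A sensitivity analysis differs in one respect. Her critic must name a single pattern of hidden bias, and the pattern most damaging to one combination is seldom the most damaging to another.

Fogarty and Small (2016) used this observation to enlarge the test statistic, and Cohen et al. (2020) extended it to all non-negative combinations. The critical values, however, have remained those of a randomized experiment. They are Bonferroni quantiles in the first paper, chi-bar-squared quantiles in the second, and chi-squared quantiles in Rosenbaum (2016). Frazier et al. (2026) carry the same three calibrations over to richer models of confounding. Bekerman et al. (2026) prove a minimax theorem for the game and obtain a normal critical value by splitting the sample, which sets aside part of the data.

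We show that the critic's predicament also lowers the critical value, typically all the way to that of a single prespecified test, with no splitting. The reason is geometric. The expectations that hidden bias can produce form a convex body, and in large samples its boundary is usually almost flat on the scale of sampling error. The role of local geometry in testing goes back to Chernoff (1954), and Imbens and Manski (2004) exploit a one-dimensional version of the effect. We determine when it occurs in a sensitivity analysis, how many outcomes it can absorb, and what replaces it when it fails.

## 2. Hidden Bias and the Two-Person Game

### 2.1 Matched sets with multiple outcomes

Matched set $i=1,\dots,I$ contains $n_i\ge2$ individuals, of whom one, $J_i$, is treated. Individual $j$ has potential outcomes $r_{Tij},r_{Cij}\in\mathbb R^K$. Inference is conditional on potential outcomes, covariates and the matched design. Under the model of Rosenbaum (2002, Ch. 4), the $J_i$ are independent, and $\varrho_{ij}=P(J_i=j)$ satisfies $\varrho_{ij}\le\Gamma\varrho_{ij'}$ for all $j,j'$. Call the set of such vectors $\mathcal P_\Gamma$. We let $\Gamma$ vary with $I$ in a fixed interval $[1,\bar\Gamma]$.

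Until §5 we assume Fisher's sharp null. The vector of test statistics is then $T=\sum_iq_{iJ_i}$ for fixed scores $q_{ij}\in\mathbb R^K$, which we centre so that $\sum_jq_{ij}=0$. Let $\mu(\varrho)$ and $\Sigma(\varrho)$ be its mean and covariance, and assume that $V=\sum_in_i^{-1}\sum_jq_{ij}q_{ij}^T$ is positive definite. A variance is a minimal mean squared deviation, and $\Gamma^{-1}\le n_i\varrho_{ij}\le\Gamma$. Hence
$$\Gamma^{-1}V\preceq\Sigma(\varrho)\preceq\Gamma V.\tag{1}$$

### 2.2 The game and its reference distribution

Let $\Lambda\ne\{0\}$ be a closed convex cone. The coherent test of Cohen et al. (2020) takes the non-negative orthant $\Lambda_+$, and Scheffé projections take $\mathbb R^K$. The value of the game is $A=a(T)$, where
$$a(t)=\min_{\varrho\in\mathcal P_\Gamma}\ \sup_{\lambda\in\Lambda\setminus\{0\}}\frac{\lambda^T\{t-\mu(\varrho)\}}{\{\lambda^T\Sigma(\varrho)\lambda\}^{1/2}}.$$
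The size of the test with critical value $c$ is
$$s(c)=\sup_{\varrho\in\mathcal P_\Gamma}P_\varrho(A>c).$$

For $X\sim N(0,\Sigma)$ and a cone $N$, write $\bar\chi^2(\Sigma^{-1},N)$ for the squared positive part of $\sup_{\lambda\in N\setminus\{0\}}\lambda^TX/(\lambda^T\Sigma\lambda)^{1/2}$. Theorem 1 of Cohen et al. (2020) gives a limit of this form, with $N=\Lambda_+$, for the statistic in which the minimizing $\varrho$ is replaced by the true one. That statistic dominates $A$, so their theorem bounds $s(c)$ from above. Our aim is to find $s(c)$.

The game is unchanged if $q_{ij}$ is replaced by $V^{-1/2}q_{ij}$ and $\Lambda$ by $V^{1/2}\Lambda$. Unless we refer to the original scale, we assume this has been done, so that $V=\mathrm{Id}$. Put
$$S=\{\lambda\in\Lambda:|\lambda|=1\},\qquad L=\sup_{|u|=1}\sum_in_i^{-1}\sum_j|u^Tq_{ij}|^3.$$

**Condition 1.** $K$ is fixed, and $\sum_in_i^{-1}\sum_j|q_{ij}|^2\,1(|q_{ij}|>\epsilon)\to0$ for every $\epsilon>0$.

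This Lindeberg condition gives the central limit theorem along every sequence in $\mathcal P_\Gamma$. It follows from the moment conditions that Cohen et al. (2020) use for that purpose.

### 2.3 The acceptance region

Define the convex, positively homogeneous functions
$$H_c(\lambda)=\max_{\varrho\in\mathcal P_\Gamma}\big[\lambda^T\mu(\varrho)+c\{\lambda^T\Sigma(\varrho)\lambda\}^{1/2}\big],\qquad h=H_0.$$
The next lemma is a form of the minimax theorem that Bekerman et al. (2026) prove for $\Lambda_+$. All proofs are in the Supplementary Material.

**Lemma 1.** *For $c\ge0$, $a(t)>c$ if and only if $\lambda^Tt>H_c(\lambda)$ for some $\lambda\in\Lambda$.*

## 3. The Null Distribution of the Game's Value

### 3.1 Disagreement between linear combinations

The quantity
$$\Delta(\lambda,\nu)=h(\lambda)+h(\nu)-h(\lambda+\nu)\ge0$$
is what the critic loses by having to answer $\lambda$ and $\nu$ with one pattern of bias. For matched pairs, write $q_{i1}=-q_{i2}=d_i$ and $\kappa=(\Gamma-1)/(\Gamma+1)$. Then $h(\lambda)=\kappa\sum_i|\lambda^Td_i|$, and
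$$\Delta(\lambda,\nu)=2\kappa\sum_i\min(|\lambda^Td_i|,|\nu^Td_i|)\,1\{(\lambda^Td_i)(\nu^Td_i)<0\}.$$
Only the pairs on which the two combinations disagree in sign contribute.

For any design, define
$$R=\sup\{r>0:\ \Delta(\lambda,\nu)\ge r|\lambda-\nu|^2-K/r\ \text{ for all }\lambda,\nu\in S\}.$$
This number is always positive and depends only on the scores, $\Gamma$ and $\Lambda$. It acts as a radius of curvature for the polytope $M=\{\mu(\varrho):\varrho\in\mathcal P_\Gamma\}$.

### 3.2 When the normal critical value suffices

**Theorem 1.** *Fix $c>0$.*

*(a) There is a constant $C$, depending only on $c$ and $\bar\Gamma$, such that for all $I$, $K$, $\Lambda$ and all scores,*
$$-CL\le s(c)-\{1-\Phi(c)\}\le C\{L+(K/R)^{1/2}\}.$$
*For matched pairs, $(K/R)^{1/2}$ may be replaced by $K/R$.*

*(b) Under Condition 1, $\liminf s(c)\ge1-\Phi(c)$. Moreover, $s(c)\to1-\Phi(c)$ if and only if $R\to\infty$.*

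At $\Gamma=1$ we have $\Delta=0$, and $R$ is bounded unless $S$ shrinks to a point. At $\Gamma>1$ the opposite behaviour is typical.

**Corollary 1.** *Fix $\Gamma>1$ and assume Condition 1. On the original scale, suppose that $V/I$ has a positive definite limit. Suppose also that the empirical distribution of the arrays $q_i=(q_{i1},\dots,q_{in_i})$ converges weakly to a law whose support contains, for some $n$, all centred arrays of size $n$ near zero. Then $R\to\infty$, and $s(c)\to1-\Phi(c)$ for every $c>0$ and every $\Lambda$.*

For instance, take independent and identically distributed pairs whose outcome differences have a density that is positive near the origin. The corollary then applies almost surely to Huber scores, to signed-rank scores and, given finite variances, to the differences themselves.

### 3.3 The number of outcomes

We now let $K$ grow and draw the scores at random, so that $s(c)$ is a random variable. If $V$ is singular, combinations with zero variance are omitted from the game.

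**Condition 2.** All sets have the same fixed size $n$, and $K\ge2$. On the original scale the arrays $q_i$ are independent with a common law, which may depend on $I$. For a constant $b>0$ and all orthonormal $u,v\in\mathbb R^K$:

1. $E(u^Tq_{ij})^4\le1/b$ for each $j$;
2. the law of $\{u^T(q_{ij}-q_{in}),\,v^T(q_{ij}-q_{in})\}_{j<n}$ dominates $b$ times Lebesgue measure on $[-b,b]^{2n-2}$.

Independent Gaussian outcomes, centred within sets, satisfy this condition if their covariance has eigenvalues bounded away from zero and infinity.

**Theorem 2.** *Assume Condition 2, let $\Lambda=\Lambda_+$ and fix $c>0$. Then $s(c)\to1-\Phi(c)$ in probability if and only if*
$$K=o\{(\Gamma-1)I^{1/2}\}.$$
*In that range, for matched pairs, $s(c)-\{1-\Phi(c)\}=O_p[K/\{(\Gamma-1)I^{1/2}\}]$.*

The threshold is not a feature of this particular random model. It bounds the range for all well-conditioned scores with bounded fourth moments.

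**Proposition 1.** *Let $\Lambda=\Lambda_+$, $c>0$ and $K\to\infty$. On the original scale, suppose that for a constant $C_0$ we have $n_i\le C_0$, the eigenvalues of $V/I$ lie in $[1/C_0,C_0]$, and*
$$I^{-1}\sum_{i,j}\{|q_{ij}|^4+(1_K^Tq_{ij})^4\}\le C_0K^2.$$
*If $(\Gamma-1)I^{1/2}\le C_0K$, then $\liminf s(c)>1-\Phi(c)$.*

### 3.4 The smallest valid critical value

Discrete outcomes, or values of $\Gamma$ near one, can keep $R$ bounded. The next result covers these cases as well. Throughout, $G$ is a standard normal vector. Fix $\alpha\in(0,1/2)$, put $z=\Phi^{-1}(1-\alpha)$, and define
$$g(c)=\sup_{\varrho\in\mathcal P_\Gamma}P\big[a\{\mu(\varrho)+\Sigma(\varrho)^{1/2}G\}>c\big],\qquad c_\alpha=\inf\{c\ge0:g(c)\le\alpha\}.$$
Let $\Lambda^\circ$ be the polar cone of $\Lambda$, and let $\omega=(1-\kappa^2)^{1/2}$.

**Theorem 3.** *Assume Condition 1.*

*(a) We have $\sup_{c\ge0}|s(c)-g(c)|\to0$ and $s(c_\alpha)\to\alpha$, while $\liminf s(c_\alpha-\delta)>\alpha$ for every $\delta>0$. The value $c_\alpha$ is at least $z$, and $c_\alpha^2$ is at most the largest $1-\alpha$ quantile of $\bar\chi^2\{\Sigma(\varrho)^{-1},\Lambda\}$ over $\mathcal P_\Gamma$. Finally, $c_\alpha\to z$ if and only if $R\to\infty$.*

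*(b) For matched pairs and each $c>0$,*
$$g(c)=\max_{v\text{ a vertex of }M}P\{\operatorname{dist}(v+\omega G,\ M+\Lambda^\circ)>\omega c\}+o(1).$$
*Defining $c_\alpha$ through this maximum changes it by $o(1)$.*

Every vertex has the form $\kappa\sum_i\operatorname{sign}(\nu^Td_i)d_i$. For pairs, the search over $I$ unknown probabilities thus becomes a search over one direction $\nu\in\mathbb R^K$, with a known covariance.

For random pairs the limit is explicit. Let $d\sim F$. When $\Gamma>1$, call a nonzero closed convex cone $N\subseteq\Lambda$ *flat* if $(\lambda^Td)(\nu^Td)\ge0$ almost surely for all $\lambda,\nu\in N$. When $\Gamma=1$, call every such cone flat.

**Corollary 2.** *On the original scale, fix $K$, $\Lambda$ and $\Gamma\ge1$. Let the $d_i$ be independent draws from any law $F$ for which $V_F=E(dd^T)$ is finite and nonsingular. For each $c>0$, almost surely,*
$$s(c)\to\sup_{N\text{ flat}}P\{\bar\chi^2(V_F^{-1},N)>c^2\}.$$

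At $\Gamma=1$ the supremum is attained by $N=\Lambda$, and we recover the limit of Cohen et al. (2020). At $\Gamma>1$ the cone is cut into pieces and only the worst piece matters. When $F$ has full support the pieces are rays.

As an intermediate case, take two binary outcomes with $V_F$ proportional to the identity, and suppose that some pairs are discordant in opposite directions on the two outcomes. The maximal flat cones in $\Lambda_+$ are $\{\lambda_1\ge\lambda_2\ge0\}$ and its mirror image. The limiting size is $1-\Phi(c)+e^{-c^2/2}/8$. At $\alpha=0.05$ this gives the critical value $1.89$, against $2.06$ for the whole quadrant.

## 4. Power and Tests of Individual Hypotheses

The value $A$ is at least the worst-case deviate of every single combination. With critical value $z$, the game therefore rejects in every sample in which some fixed $\lambda\in\Lambda$ would have rejected. When $R\to\infty$ this test has asymptotic level $\alpha$. Its power is then at least that of a researcher who is told the best combination in advance and uses the full sample.

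The gain can be large. For 5 and 15 uncorrelated outcomes, Bekerman et al. (2026) tabulate chi-bar critical values of $2.735$ and $3.957$ at $\alpha=0.05$. A unit-variance normal deviate that exceeds $1.645$ with probability $0.80$ exceeds these with probabilities $0.40$ and $0.07$.

The same inequality applies to individual outcomes. Suppose that the outcomes for which the sharp null is true, taken on their own, satisfy Condition 1 with $R\to\infty$. A false rejection by any univariate sensitivity analysis at level $\alpha$ forces the value of their game above $z$. Hence *uncorrected univariate sensitivity analyses asymptotically control the familywise error rate.* This accords with the data examples of Cohen et al. (2020), where closed testing reproduced the uncorrected results.

## 5. A Sensitivity Analysis for Neyman's Weak Null

Cohen et al. (2020, §7) ask for an extension to average effects under hidden bias. They point out that studentization fails even at $\Gamma=1$, because the reference distribution depends on unknown correlations.

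Let $Y_{ij}\in\mathbb R^K$ be the value that a statistic of set $i$ would take if $j$ were treated. We observe $Y_i=Y_{iJ_i}$ and test the coordinatewise inequality
$$\sum_in_i^{-1}\sum_jY_{ij}\le0.\tag{2}$$
With $Y_{ij}=n_i\{r_{Tij}-(n_i-1)^{-1}\sum_{j'\ne j}r_{Cij'}\}$, this says that no outcome has a positive average effect. With $Y_{ijk}=\sum_{j'\ne j}\psi(r_{Tijk}-r_{Cij'k})$ for a fixed odd non-decreasing $\psi$, it is implied by the null of non-positive individual effects.

We use the worst-case weighting that Fogarty (2020, 2023) introduced for one outcome:
$$D_i(\lambda)=\min(w_i^-\lambda^TY_i,\ w_i^+\lambda^TY_i),\qquad w_i^-=\frac{n_i-1+\Gamma}{n_i\Gamma},\quad w_i^+=\frac{1+(n_i-1)\Gamma}{n_i}.$$
Let $S_+$ be the set of unit vectors in $\Lambda_+$, and put
$$Q(\lambda)=\frac{\sum_iD_i(\lambda)}{\{\sum_iD_i(\lambda)^2\}^{1/2}},\qquad Q^*=\sup_{\lambda\in S_+}Q(\lambda),\qquad\hat N=\{\lambda\in S_+:Q(\lambda)\ge Q^*-\log I\}.$$
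With independent standard normal $\xi_i$, let $\hat c$ be the conditional $1-\alpha$ quantile of
$$\sup_{\lambda\in\hat N}\frac{\sum_i\xi_iD_i(\lambda)}{\{\sum_iD_i(\lambda)^2\}^{1/2}}.$$
The restriction to $\hat N$ follows the moment selection of Andrews and Soares (2010) and Chernozhukov et al. (2013).

**Theorem 4.** *Fix $K$ and $\alpha\in(0,1/2)$, and let $\varrho\in\mathcal P_\Gamma$. Suppose that $I^{-1}\sum_in_i^{-1}\sum_j|Y_{ij}|^4$ is bounded, and that the least eigenvalue of $I^{-1}\sum_in_i^{-1}\sum_jY_{ij}Y_{ij}^T$ is bounded away from zero.*

*(a) Under (2), $\limsup P(Q^*>\hat c)\le\alpha$.*

*(b) Suppose also that $\Gamma>1$ is fixed, and that the empirical distribution of the $Y_i$ converges weakly in probability to a law whose support contains a neighbourhood of zero. Then $P(z+\epsilon<Q^*\le\hat c)\to0$ for every $\epsilon>0$, whether or not (2) holds. Under (2), $\limsup P(Q^*>z)\le\alpha$.*

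Part (a) relies on a Gaussian comparison inequality of Fogarty (2026). Part (b) shows that for continuous outcomes and $\Gamma>1$, studentization alone suffices.

## 6. Discussion

The normal calibration is a large-sample result. The constant in Theorem 1 is not explicit, and an excess of order $K/\{(\Gamma-1)I^{1/2}\}$ need not be negligible with a few hundred pairs. The critical value $c_\alpha$ accounts for this curvature and never exceeds the chi-bar value, so it is the natural choice in such studies. We have not studied finite-sample performance by simulation.

Three questions remain open. For sets larger than pairs, we have no reduction of $c_\alpha$ like that in Theorem 3(b). Beyond the threshold of Theorem 2, we show that the normal critical value fails but do not find its replacement. Finally, the test of Theorem 4 is not exact in finite samples under the sharp null.

# Supplementary Material

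## 7. Proof of Main Results

Once a vector $\varrho\in\mathcal P_\Gamma$ has been chosen, we write $\mu=\mu(\varrho)$, $\Sigma=\Sigma(\varrho)$ and
$$\sigma(\lambda)=(\lambda^T\Sigma\lambda)^{1/2},\qquad X_i=q_{iJ_i}-Eq_{iJ_i},\qquad W=\sum_iX_i,\qquad p(\lambda)=h(\lambda)-\lambda^T\mu.$$
Then $p\ge0$, and
$$p(\lambda)+p(\nu)=\Delta(\lambda,\nu)+p(\lambda+\nu).\tag{3}$$
The letter $C$ denotes constants that may change from line to line.

We use two facts about the standard Gaussian measure on $\mathbb R^K$.

- Enlarging a convex set by distance $x$ increases its measure by at most $4K^{1/4}x$ (Ball, 1993).
- Enlarging a set of measure $\Phi(y)$ by distance $x$ gives a set of measure at least $\Phi(y+x)$. This is the Gaussian isoperimetric inequality (Borell, 1975).

### 7.1 Lemma 1

The variance $\lambda^T\Sigma(\varrho)\lambda$ is a minimum of linear functions of $\varrho$, so it and its square root are concave in $\varrho$. Hence
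$$\phi(\lambda,\varrho)=\lambda^T\{t-\mu(\varrho)\}-c\{\lambda^T\Sigma(\varrho)\lambda\}^{1/2}$$
is continuous, concave in $\lambda$ and convex in $\varrho$. Let $\lambda$ range over the compact convex set $\Lambda\cap\{|\lambda|\le1\}$. Then $a(t)\le c$ if and only if $\min_\varrho\max_\lambda\phi\le0$. By Sion (1958) the minimum and maximum may be exchanged, and $\min_\varrho\phi=\lambda^Tt-H_c(\lambda)$. ∎

### 7.2 Theorem 1

We first treat the variance in the paired case.

**Lemma 2.** *For matched pairs let $\eta=\max_i|d_i|$. For every $\varrho$ we have $\Sigma=\omega^2\mathrm{Id}+\Xi$, where $0\preceq\Xi\preceq\mathrm{Id}$ and $\lambda^T\Xi\lambda\le2\eta p(\lambda)$ for unit $\lambda$. If $c\eta\le\omega/2$, then for unit $\lambda$,*
$$H_c(\lambda)=h(\lambda)+c\omega,\qquad H_c(\lambda)-\lambda^T\mu\ge p(\lambda)/2+c\sigma(\lambda).$$

*Proof.* Put $m_i=\varrho_{i1}-\varrho_{i2}\in[-\kappa,\kappa]$. Then $\mu=\sum_im_id_i$ and $\Xi=\sum_i(\kappa^2-m_i^2)d_id_i^T$. Also
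$$(\kappa^2-m_i^2)(\lambda^Td_i)^2\le2\eta(\kappa-|m_i|)|\lambda^Td_i|\le2\eta(\kappa|\lambda^Td_i|-m_i\lambda^Td_i),$$
and summing gives $\lambda^T\Xi\lambda\le2\eta p(\lambda)$. Thus $\omega\le\sigma(\lambda)\le\omega+\eta p(\lambda)/\omega$. If $c\eta\le\omega/2$, it follows that
$$\lambda^T\mu+c\sigma(\lambda)\le h(\lambda)+c\omega-p(\lambda)/2,$$
with equality when $p(\lambda)=0$. Both remaining claims follow. ∎

*Lower bounds.* Fix $\lambda\in S$ and take $\varrho$ attaining $H_c(\lambda)$. By Lemma 1, $A>c$ whenever $\lambda^TW>c\sigma(\lambda)$. By (1), $\sigma(\lambda)\ge\Gamma^{-1/2}$, and $\sum_iE|u^TX_i|^3\le8\Gamma L$ for unit $u$. The Berry–Esseen theorem gives the lower bound in (a), and the Lindeberg theorem gives the one in (b).

*Reduction to one combination.* Fix any $\varrho$. If $R=\infty$, read $R$ below as an arbitrarily large number. Suppose that $\zeta\in(0,1]$ and $c'\in[0,c]$ satisfy
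$$H_c(\lambda)-\lambda^T\mu\ge\zeta p(\lambda)+c'\sigma(\lambda)\qquad(\lambda\in S).\tag{4}$$
The left side is at least $p(\lambda)$ and at least $c\sigma(\lambda)$, so (4) always holds with $c'=(1-\zeta)c$. For pairs with $c\eta\le\omega/2$, Lemma 2 gives (4) with $\zeta=1/2$ and $c'=c$.

Let $\lambda_0$ minimize $p$ on $S$; this vector is not random. If $A>c$, some $\lambda\in S$ has $\lambda^TW>\zeta p(\lambda)+c'\sigma(\lambda)$. With $\theta=|\lambda-\lambda_0|$, (3) gives
$$2p(\lambda)\ge\Delta(\lambda,\lambda_0)\ge R\theta^2-K/R.$$
Since $\sigma$ is $\Gamma^{1/2}$-Lipschitz,
$$\lambda_0^TW>c'\sigma(\lambda_0)-\theta(|W|+c\Gamma^{1/2})+\frac{\zeta R\theta^2}2-\frac K{2R}\ge c'\sigma(\lambda_0)-\frac{|W|^2+c^2\Gamma+K}{\zeta R}.$$
Therefore
$$\{A>c\}\subseteq\{U+\Theta>c'\},\qquad U=\frac{\lambda_0^TW}{\sigma(\lambda_0)},\qquad\Theta=\frac{\Gamma^{1/2}(|W|^2+c^2\Gamma+K)}{\zeta R}.\tag{5}$$

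*Upper bound in (a).* We may assume $L\le1$ and $K\le R$. Put $U_i=\lambda_0^TX_i/\sigma(\lambda_0)$, and let $\Theta_i$ be $\Theta$ with $W$ replaced by $W-X_i$. The $U_i$ are independent and centred, their variances sum to one, and $(\Theta_i,U-U_i)$ is independent of $X_i$. In this setting Chen and Shao (2007, Theorem 2.1) prove
$$\sup_x|P(U+\Theta\le x)-\Phi(x)|\le6.1\sum_iE|U_i|^3+E|U\Theta|+\sum_iE|U_i(\Theta-\Theta_i)|.$$

The first term is at most $CL$. Rosenthal's inequality bounds the third absolute moments of $U$ and of each coordinate $W_k$ by $C$. By Hölder's inequality, $E(|U||W|^2)\le CK$.

For the last term, $|W|^2-|W-X_i|^2=2X_i^T(W-X_i)+|X_i|^2$. Independence, (1) and the Cauchy–Schwarz inequality give
$$\sum_iE|U_iX_i^T(W-X_i)|\le\Gamma^{1/2}\sum_iE(|U_i||X_i|)\le\Gamma K^{1/2}.$$
Hölder's inequality, applied to each coordinate, gives $\sum_iE(|U_i||X_i|^2)\le CKL$. Hence
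$$P_\varrho(A>c)\le1-\Phi(c')+C\{L+K/(\zeta R)\}.$$

In general take $\zeta=(K/R)^{1/2}$ and $c'=(1-\zeta)c$. For pairs with $c\eta\le\omega/2$ take $\zeta=1/2$ and $c'=c$. If instead $c\eta>\omega/2$, then $L\ge\eta^3$ is bounded away from zero and the claim is trivial.

*Sufficiency in (b).* If $R\to\infty$, take $\zeta=R^{-1/2}$ in (5). Along any sequence of $\varrho$, we have $E\Theta\to0$ and $c'\to c$, and $U$ is asymptotically standard normal.

*Necessity in (b).* Suppose that $R<r$ along a subsequence. Then there are $\lambda,\nu\in S$ with $\Delta(\lambda,\nu)<r|\lambda-\nu|^2-K/r$. In particular $|\lambda-\nu|>1/r$ and $\Delta(\lambda,\nu)\le4r$.

Let $u=(\lambda+\nu)/|\lambda+\nu|$, or $u=\lambda$ if $\lambda+\nu=0$. Exchanging $\lambda$ and $\nu$ if necessary, we may assume $|\nu-u|\ge1/(2r)$. Take $\varrho$ attaining $H_c(u)$. Since $h\le H_c$, we have $p(u)\le c\Gamma^{1/2}$, and so $p(\lambda+\nu)\le2c\Gamma^{1/2}$. By (3),
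$$H_c(\nu)-\nu^T\mu\le p(\nu)+c\Gamma^{1/2}\le r':=4r+3c\bar\Gamma^{1/2}.$$
Thus $A>c$ if either $u^TW>c\sigma(u)$ or $\nu^TW>r'$.

Pass to a subsequence along which $u$, $\nu$ and $\Sigma$ converge. The limits of $u$ and $\nu$ are distinct unit vectors, and $W$ has a nondegenerate normal limit. In the limit the first event has probability $1-\Phi(c)$. The open set $\{w:u^Tw<c\sigma(u),\ \nu^Tw>r'\}$ contains large multiples of $\nu-u$, so it adds positive probability. Hence $\limsup s(c)>1-\Phi(c)$. ∎

### 7.3 Corollary 1

For a single array $q$ of size $n$, let $e(\lambda)$ be the maximum of $\sum_j\varrho_j\lambda^Tq_j$ under the sensitivity model, and put $y_j(\lambda)=\lambda^Tq_j-e(\lambda)$. The function $h$ is the sum over sets of the functions $e$. So $\Delta$ is a sum of non-negative contributions, one from each set.

**Lemma 3.** *We have*
$$e(\lambda)+e(\nu)-e(\lambda+\nu)\ge\frac{\Gamma-1}{n\Gamma}\min\{y_1(\lambda),-y_1(\nu)\}.$$

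*Proof.* We may assume that the minimum is positive. The feasible probabilities are $w_j/\sum_kw_k$ with $w\in[1,\Gamma]^n$. For every such $w$, we have $\sum_jw_jy_j(\lambda)\le0$ and $\sum_jw_jy_j(\nu)\le0$.

Take $w$ optimal for $\lambda+\nu$. Apply the first inequality with $w_1$ changed to $\Gamma$, and the second with $w_1$ changed to $1$. This gives
$$-\sum_jw_j\{y_j(\lambda)+y_j(\nu)\}\ge(\Gamma-w_1)y_1(\lambda)-(w_1-1)y_1(\nu).$$
Divide by $\sum_jw_j\le n\Gamma$. ∎

Suppose that $R$ is bounded along a subsequence. As in §7.2, there are elements of $S$, a distance bounded away from zero apart, on which $\Delta$ is bounded. On the original scale they are $I^{-1/2}\lambda_I$ and $I^{-1/2}\nu_I$. Along a further subsequence, $\lambda_I\to\lambda$ and $\nu_I\to\nu$, where $\lambda$ and $\nu$ are nonzero and not positive multiples of each other.

Let $x$ be a small positive multiple of $\lambda/|\lambda|-\nu/|\nu|$, so that $\lambda^Tx>0>\nu^Tx$. The array with $q_1=(n-1)x$ and $q_j=-x$ for $j>1$ lies in the support of the limiting law, and has $y_1(\lambda)>0>y_1(\nu)$. By continuity, $\min\{y_1(\lambda_I),-y_1(\nu_I)\}$ is bounded away from zero on a neighbourhood of this array for large $I$. A fraction of the sets bounded away from zero falls in that neighbourhood. Lemma 3 then gives $\Delta\ge I^{1/2}/C$, a contradiction. ∎

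### 7.4 Proposition 1

Divide the original scores by $I^{1/2}$, so that $V$ has eigenvalues in $[1/C_0,C_0]$. Constants here depend only on $C_0$, $\bar\Gamma$ and $c$. Write $H=H_c$. Since $|\varrho_{ij}-1/n_i|\le(\Gamma-1)/n_i$ and the scores are centred,
$$h(\lambda)\le(\Gamma-1)I^{1/2}(\lambda^TV\lambda)^{1/2}.\tag{6}$$
So the sublinear function $H$ is Lipschitz with a constant $\ell\le CK$.

*Step 1: comparison with a Gaussian.* Let $\varepsilon_i$ be independent random signs and $\xi_i$ independent standard normals. For every $\varrho$ and every convex $\Psi$, symmetrization and Jensen's inequality give
$$E\Psi(W)\le E\Psi\Big(2\sum_i\varepsilon_iq_{iJ_i}\Big)\le E\Psi\Big\{(2\pi)^{1/2}\sum_i\xi_iq_{iJ_i}\Big\}\le E\Psi(\tau G),\tag{7}$$
where $\tau=(2\pi)^{1/2}C_0$. The last step conditions on the $J_i$ and uses $\sum_iq_{iJ_i}q_{iJ_i}^T\preceq C_0V\preceq C_0^2\,\mathrm{Id}$.

*Step 2: a direction in which $H$ curves little.* Let $\gamma>0$ be a small constant, and put $\delta=\gamma/K$. Draw $\nu$ so that the $K^{1/2}\nu_k$ are independent with density $2\cos^2\{\pi(x-3/2)\}$ on $[1,2]$. This density has Fisher information $4\pi^2$. By the Cauchy–Schwarz inequality, the density $f$ of $\nu$ therefore satisfies $\int|\nabla f|\le2\pi K$.

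Let $H^{(t)}(x)=EH(x+t^{1/2}G)$. The heat equation and integration by parts give
$$\frac d{dt}\int fH^{(t)}=-\frac12\int\nabla f\cdot\nabla H^{(t)}\le\pi K\ell.$$
So the non-negative quantity $E_GH(\nu+\tau\delta G)-H(\nu)$ has mean over $\nu$ at most $\pi K\ell\tau^2\delta^2\le C\gamma^2$.

For any vector $q$, we also have $E(\nu^Tq)^4\le CK^{-2}\{(1_K^Tq)^4+|q|^4\}$. By Markov's inequality we can fix $\nu\in K^{-1/2}[1,2]^K$ with
$$EH(\nu+\tau\delta G)-H(\nu)\le C\gamma^2,\qquad\sum_{i,j}(\nu^Tq_{ij})^4\le C/I.\tag{8}$$

*Step 3: an adaptive combination.* Take $\varrho$ attaining $H(\nu)$, and put $v=\mu+c\Sigma\nu/\sigma(\nu)$. Then $H(\lambda)\ge\lambda^T\mu+c\sigma(\lambda)\ge\lambda^Tv$ for all $\lambda$, with equality at $\nu$. Hence
$$B(x)=H(\nu+x)-(\nu+x)^Tv$$
is non-negative, convex and $2\ell$-Lipschitz. By (8), $EB(\tau\delta G)\le C\gamma^2$. For $\lambda=\nu+\delta W$,
$$\lambda^TT-H(\lambda)=\nu^TW-c\sigma(\nu)+\delta|W|^2-\frac{c\delta W^T\Sigma\nu}{\sigma(\nu)}-B(\delta W).\tag{9}$$

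The mean of $|W|^2$ is $\operatorname{tr}\Sigma$, which is of exact order $K$. Its variance is at most
$$2\operatorname{tr}(\Sigma^2)+\sum_iE|X_i|^4\le C(K+K^2/I)=o(K^2).$$
So for a constant $\beta>0$, we have $4\beta K\le|W|^2\le CK$ with probability tending to one. On this event $\delta|W|<K^{-1/2}$ if $\gamma$ is small, and therefore $\lambda\in\Lambda_+$. The fourth term on the right of (9) is $o_p(1)$.

Outside an event of vanishing probability, (9) is thus positive whenever $\nu^TW\ge c\sigma(\nu)-\beta\gamma$ and $B(\delta W)\le2\beta\gamma$. By (8) and Lyapunov's theorem, $\nu^TW/\sigma(\nu)$ is asymptotically standard normal. Since $\sigma(\nu)\le C$, Lemma 1 gives
$$s(c)\ge1-\Phi(c)+\gamma/C-P\{B(\delta W)>2\beta\gamma\}-o(1).\tag{10}$$

*Step 4: the remaining probability is $o(\gamma)$.* The map $G\mapsto B(\tau\delta G)$ is $C_1\gamma$-Lipschitz. By Markov's inequality it exceeds $\beta\gamma/2$ with probability at most $C_2\gamma$. Define $y_\gamma$ by $1-\Phi(y_\gamma)=C_2\gamma$, so that $y_\gamma\to\infty$ as $\gamma\to0$. By Gaussian isoperimetry, for $x\ge0$,
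$$P\{B(\tau\delta G)>\beta\gamma/2+C_1\gamma x\}\le1-\Phi(y_\gamma+x)\le C_2\gamma e^{-y_\gamma x}.$$
Integrating in $x$ and applying (7),
$$\beta\gamma\,P\{B(\delta W)>2\beta\gamma\}\le E\{B(\tau\delta G)-\beta\gamma\}_+\le C_1C_2\gamma^2/y_\gamma.$$
The probability in (10) is therefore at most $C\gamma/y_\gamma$, uniformly in $I$. A sufficiently small fixed $\gamma$ completes the proof. ∎

### 7.5 Theorem 2

Constants here depend only on $b$, $n$, $\bar\Gamma$ and $c$. On the original scale, Condition 2 places the eigenvalues of $E(V/I)$ in $[1/C,C]$. It also gives, with the Frobenius norm,
$$E|q_{ij}|^4\le K^2/b,\qquad E\|V/I-E(V/I)\|_F^2\le CK^2/I.\tag{11}$$

*Sufficiency.* Here $K=o(I^{1/2})$. With probability tending to one, the eigenvalues of $V/I$ are bounded away from zero and infinity. For the standardized scores, the Cauchy–Schwarz inequality gives $L^2\le\sum_{i,j}|q_{ij}|^4$, so $L=O_p(K/I^{1/2})$. By Theorem 1(a), it remains to show that $R\ge(\Gamma-1)I^{1/2}/C$ with probability tending to one.

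Work on the original scale. Write two distinct Euclidean unit vectors in $\Lambda_+$ as
$$\lambda=u\cos\varphi+v\sin\varphi,\qquad\nu=u\cos\varphi-v\sin\varphi,$$
with $u,v$ orthonormal and $0<\varphi\le\pi/4$. For one array, put $x_j=u^T(q_j-q_n)$ and $x'_j=v^T(q_j-q_n)$. Let $f(x)=\min_\varrho\sum_j\varrho_j(x_1-x_j)$. Then $y_1(\lambda)=f(x\cos\varphi+x'\sin\varphi)$ and $y_1(\nu)=f(x\cos\varphi-x'\sin\varphi)$.

Put $b_1=b/\{4(1+\bar\Gamma)\}$. Suppose that $x_1'\in[b/2,b]$ and that $x_j'\in[-b,0]$ for $1<j<n$. Since $1-\varrho_1\ge1/(1+\Gamma)$, we have $\sum_j\varrho_j(x_1'-x_j')\ge2b_1$ for every feasible $\varrho$. Hence
$$y_1(\lambda)\ge f(x)\cos\varphi+2b_1\sin\varphi,\qquad y_1(\nu)\le f(x)\cos\varphi-2b_1\sin\varphi.$$

Suppose also that $|x_j|\le b/2$ for $1<j<n$. As a function of $x_1$, $f$ is 1-Lipschitz and has a zero in $[-b/2,b/2]$. So $|f(x)|\le b_1\sin\varphi$ on a subinterval of $[-b,b]$ of length $2b_1\sin\varphi$. By Condition 2, the event
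$$\mathcal E_{\lambda,\nu}=\big\{\min\{y_1(\lambda),-y_1(\nu)\}\ge b_1\sin\varphi\big\}$$
has probability at least $b_2\sin\varphi$, for a constant $b_2>0$.

The maximum defining $e$ is attained with weights in $\{1,\Gamma\}^n$. So $\mathcal E_{\lambda,\nu}$ is a fixed Boolean combination of $2^{n+1}$ half-spaces in $\mathbb R^{nK}$. By Sauer's lemma these events cut out at most $m=(CI/K)^{CK}$ subsets of any $2I$ points.

We apply the relative deviation inequality of Vapnik and Chervonenkis (Anthony and Shawe-Taylor, 1993). It states that, except with probability $4m\exp(-I\epsilon/16)$, every event in the class of probability at least $\epsilon$ has empirical frequency at least half its probability. For $\epsilon=b_2(K/I)^{1/2}$ the exceptional probability tends to zero, because $K/I\to0$. Outside the exceptional event, at least $b_2I\sin\varphi/2$ sets lie in $\mathcal E_{\lambda,\nu}$ whenever $\sin\varphi\ge(K/I)^{1/2}$.

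The elements of $S$ corresponding to $\lambda$ and $\nu$ are obtained by rescaling them by factors of at least $I^{-1/2}/C$. Their standardized distance $\theta$ is at most $C\sin\varphi$. By Lemma 3 and homogeneity, there is a constant $C_3$ such that, throughout $S$,
$$\Delta\ge(\Gamma-1)I^{1/2}\theta^2/C_3\qquad\text{whenever }\theta\ge C_3(K/I)^{1/2}.$$
Put $r=(\Gamma-1)I^{1/2}/(C_3\bar\Gamma)$. If $\theta\ge K^{1/2}/r$, the display applies and gives $\Delta\ge r\theta^2$. Otherwise $r\theta^2-K/r<0\le\Delta$. Hence $R\ge r$.

*Necessity.* Suppose that $K/\{(\Gamma-1)I^{1/2}\}$ is bounded away from zero along a subsequence. Keep only the first $K'=\min(K,\lfloor\epsilon I^{1/2}\rfloor)$ outcomes; this can only decrease $s(c)$. By Condition 2, (11) and Markov's inequality, we can choose $\epsilon$ small and $C_0$ large so that, with probability at least $1/2$, the retained scores satisfy the inequalities of Proposition 1 with $K'$ in place of $K$.

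If $s(c)\to1-\Phi(c)$ in probability, we can therefore select a deterministic sequence of retained scores that satisfy these inequalities and have $\limsup s(c)\le1-\Phi(c)$. If $K'\to\infty$ along a further subsequence, this contradicts Proposition 1.

Otherwise we may take $K'\ge2$ to be constant. Then Condition 1 holds and $(\Gamma-1)I^{1/2}$ is bounded. By (6), $\Delta$ is bounded on $S$, while the diameter of $S$ is bounded away from zero. So $R$ is bounded, contradicting Theorem 1(b). ∎

### 7.6 Theorem 3

(a) By Lemma 1, $\mathcal A_c=\{t:a(t)\le c\}$ is closed and convex. Its support function is $H_c$ on $\Lambda$ and $+\infty$ elsewhere. Weak convergence to a nondegenerate normal law is uniform over convex sets (Ranga Rao, 1962). Applying this along arbitrary sequences of $\varrho$ gives $\sup_{c\ge0}|s(c)-g(c)|\to0$.

By (1),
$$H_c(\lambda)+\delta\Gamma^{-1/2}|\lambda|\le H_{c+\delta}(\lambda)\le H_c(\lambda)+\delta\Gamma^{1/2}|\lambda|.$$
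So in coordinates where $N(\mu,\Sigma)$ is standard, $\mathcal A_{c+\delta}$ lies between the enlargements of $\mathcal A_c$ by $\delta/\Gamma$ and by $\delta\Gamma$. The two Gaussian facts give
$$0\le g(c)-g(c+\delta)\le4K^{1/4}\Gamma\delta,\qquad\Phi^{-1}\{1-g(c+\delta)\}\ge\Phi^{-1}\{1-g(c)\}+\delta/\Gamma.\tag{12}$$

The lower-bound argument of §7.2 gives $g(c)\ge1-\Phi(c)$. Hence $c_\alpha\ge z$, and $g(c_\alpha)=\alpha$ by continuity. For $0<\delta\le z$, (12) gives $g(c_\alpha-\delta)\ge1-\Phi(z-\delta/\bar\Gamma)>\alpha$. Larger $\delta$ follow by monotonicity of $s$.

The chi-bar bound follows by replacing the minimizer in $a$ with the $\varrho$ that generates the Gaussian vector. Finally, (12) shows that $c_\alpha\to z$ if and only if $g(z)\to\alpha$. By Theorem 1(b), this is equivalent to $R\to\infty$.

(b) Condition 1 gives $\eta\to0$. Put
$$\mathsf d(t)=\operatorname{dist}(t,M+\Lambda^\circ)=\max\Big[0,\ \sup_{\lambda\in S}\{\lambda^Tt-h(\lambda)\}\Big].$$
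By Lemma 2, $\mathcal A_c=\{\mathsf d\le\omega c\}$ for large $I$. A $N(\mu,\Sigma)$ vector can be written as $\mu+\omega G+\Xi^{1/2}G'$, with $G'$ an independent copy of $G$. Then
$$\mathsf d(\mu+\omega G+\Xi^{1/2}G')=\max\Big[0,\ \sup_{\lambda\in S}\{\omega\lambda^TG+\lambda^T\Xi^{1/2}G'-p(\lambda)\}\Big].$$

With or without the term in $G'$, only those $\lambda$ with $p(\lambda)\le|G|+|G'|$ can give a positive value. By Lemma 2, deleting that term changes $\mathsf d$ by at most
$$\{2\eta(|G|+|G'|)\}^{1/2}|G'|,$$
which tends to zero in probability and does not involve $\varrho$. Ball's bound then yields
$$g(c)=\sup_{\mu\in M}P\{\mathsf d(\mu+\omega G)>\omega c\}+o(1).\tag{13}$$

The map $\mu\mapsto P(\mu+\omega G\in\mathcal A_c)$ is log-concave (Prékopa, 1973), so its minimum over $M$ is attained at a vertex. Both $g$ and the supremum in (13) are monotone in $c$, and $c_\alpha$ is bounded. The last claim therefore follows from (12). ∎

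### 7.7 Corollary 2

By a fixed linear change of coordinates, assume $V_F=\mathrm{Id}$. Almost surely $V/I\to\mathrm{Id}$, Condition 1 holds, and $h/I$ converges to $h_F(\lambda)=\kappa E|\lambda^Td|$ uniformly on compact sets. By Theorem 3(a) and (13), up to $o(1)$, $s(c)$ is the supremum over $\mu\in M$ of
$$P\bigg[\sup_{\lambda\in\Lambda,\ \lambda^TV\lambda=I}\Big\{\lambda^T(V/I)^{1/2}G-\frac{h(\lambda)-\lambda^T\mu}{\omega I^{1/2}}\Big\}>c\bigg].\tag{14}$$

For the upper bound, take any sequence $\mu\in M$ and pass to a subsequence with $\mu/I\to m$. The function $h_F(\lambda)-\lambda^Tm$ is non-negative and sublinear. Its zero set $N$ in $\Lambda$ is thus a closed convex cone on which $h_F$ is additive, so $N$ is flat or equals $\{0\}$.

The subtracted term in (14) is non-negative, and tends to infinity uniformly outside any neighbourhood of $N$. The upper limit of (14) is therefore zero if $N=\{0\}$. Otherwise it is at most $P\{\bar\chi^2(\mathrm{Id},N)\ge c^2\}$, and this distribution has no atom at $c^2$.

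For the lower bound, let $N$ be flat. If $\Gamma>1$, then almost surely no function $\lambda\mapsto\lambda^Td_i$ changes sign on $N$, as one sees by using a countable dense subset of $N$. Let $m_i$ be $\kappa$ times that sign, and put $\mu=\sum_im_id_i$. Then the subtracted term vanishes on $N$. If $\Gamma=1$, it vanishes everywhere. So $\liminf s(c)\ge P\{\bar\chi^2(\mathrm{Id},N)>c^2\}$. Apply this to a countable family of flat cones approaching the supremum. ∎

### 7.8 Theorem 4

On $S_+$, define
$$U(\lambda)=I^{-1/2}\sum_iD_i(\lambda),\qquad m(\lambda)=EU(\lambda),\qquad\hat{\mathcal K}(\lambda,\nu)=I^{-1}\sum_iD_i(\lambda)D_i(\nu).$$
Put $\hat\sigma(\lambda)^2=\hat{\mathcal K}(\lambda,\lambda)$, so that $Q=U/\hat\sigma$. Each $D_i$ is $\Gamma|Y_i|$-Lipschitz, and $|D_i(\lambda)|\ge|\lambda^TY_i|/\Gamma$.

It suffices to argue along subsequences. By the Arzelà–Ascoli theorem, we may assume that $E\hat{\mathcal K}$ and the covariance kernel of $U$ converge uniformly, to $\mathcal K$ and $\mathcal K_0$. Their difference is $I^{-1}\sum_iED_i(\lambda)ED_i(\nu)$, so $\mathcal K-\mathcal K_0$ is positive semidefinite. The function $\sigma(\lambda)=\mathcal K(\lambda,\lambda)^{1/2}$ is bounded away from zero. The moment and Lipschitz bounds give three further facts.

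- $\hat{\mathcal K}\to\mathcal K$ uniformly in probability, by Chebyshev's inequality and equicontinuity.
- $U-m$ converges weakly in $C(S_+)$ to a centred Gaussian process $\mathbb G_0$ with covariance $\mathcal K_0$. This is the Jain–Marcus central limit theorem for independent Lipschitz processes (van der Vaart and Wellner, 1996, §2.11).
- Given the data, $I^{-1/2}\sum_i\xi_iD_i$ is Gaussian with covariance $\hat{\mathcal K}$. Its increments have standard deviation at most $O_p(1)|\lambda-\nu|$. It therefore converges weakly, in probability, to a centred Gaussian process $\mathbb G$ with covariance $\mathcal K$.

In particular $\hat c=O_p(1)$. Also $\hat c\ge z>0$, since each ratio in the definition of $\hat c$ is conditionally standard normal.

(a) The sensitivity model gives $w_i^-\le1/(n_i\varrho_{ij})\le w_i^+$. Hence $D_i(\lambda)\le\lambda^TY_i/(n_i\varrho_{iJ_i})$. Taking expectations and using (2) gives $m\le0$ on $S_+$.

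Fix $r>0$. Let $N_I=\{\lambda\in S_+:m(\lambda)\ge-r\}$, and let $\mathcal O_r$ be the event $\sup|U-m|\le r$. On $\mathcal O_r$, any $\lambda$ with $Q(\lambda)>0$ lies in $N_I$. So rejection on $\mathcal O_r$ requires $N_I\neq\emptyset$ and
$$\sup_{N_I}(U-m)/\hat\sigma>\hat c.$$
Also on $\mathcal O_r$, we have $Q^*\le r/\min\hat\sigma$, and $Q\ge-2r/\min\hat\sigma$ throughout $N_I$. Hence $N_I\subseteq\hat N$ on $\mathcal O_r$, apart from an event of vanishing probability.

If the $N_I$ are nonempty, pass to a subsequence along which they converge to a compact set $N$ in Hausdorff distance. Let $c_N$ be the $1-\alpha$ quantile of $\sup_N\mathbb G/\sigma$. Then $\hat c\ge c_N-o_p(1)$ on $\mathcal O_r$, and
$$\limsup P(Q^*>\hat c)\le\limsup P(\mathcal O_r^c)+P\Big(\sup_N\mathbb G_0/\sigma\ge c_N\Big).\tag{15}$$

Fogarty (2026) proves the following. If centred Gaussian vectors $X_0$ and $X$ satisfy $\operatorname{cov}X_0\preceq\operatorname{cov}X$, then $P(X_0\in\mathcal C)\ge P(X\in\mathcal C)$ for every closed convex $\mathcal C$ with $P(X\in\mathcal C)\ge1/2$. We need this only when the latter probability exceeds $1/2$. In that case singular covariances are covered by adding a small multiple of the identity to both, enlarging $\mathcal C$ slightly and passing to the limit.

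The supremum of a continuous, centred, unit-variance Gaussian process on a compact set has a continuous distribution (Chernozhukov et al., 2014). Since $\alpha<1/2$, we therefore have $P(\sup_N\mathbb G/\sigma\le x)>1/2$ for $x$ slightly below $c_N$. Apply the comparison on finite subsets increasing to a dense subset of $N$. This gives
$$P\Big(\sup_N\mathbb G_0/\sigma>x\Big)\le P\Big(\sup_N\mathbb G/\sigma>x\Big).$$
Letting $x\uparrow c_N$ bounds the last term of (15) by $\alpha$. The first term on the right tends to zero as $r\to\infty$, by tightness.

(b) Extend $U$ and $\hat\sigma$ to $\Lambda_+$ by homogeneity. For $\lambda,\nu\in S_+$,
$$U(\lambda+\nu)-U(\lambda)-U(\nu)=I^{-1/2}\sum_i\frac{w_i^+-w_i^-}2\big\{|\lambda^TY_i|+|\nu^TY_i|-|(\lambda+\nu)^TY_i|\big\},$$
and $w_i^+-w_i^-\ge(\Gamma-1)/2$. If $\lambda\ne\nu$, the expression in braces is positive for $Y_i$ in an open set that meets the support of the limiting law.

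Fix $\delta>0$. By weak convergence and compactness, there is $\beta>0$ such that, with probability tending to one, the right side is at least $\beta I^{1/2}$ whenever $|\lambda-\nu|\ge\delta$.

On the event $\{z<Q^*\le\hat c\}$, we have $U(\lambda+\nu)\le\hat c\,\hat\sigma(\lambda+\nu)=O_p(1)$. On the same event, $U\ge-O_p(\log I)$ throughout $\hat N$. So on this event, apart from one of vanishing probability, $\hat N$ has diameter at most $\delta$.

The studentized multiplier process is asymptotically equicontinuous and is standard normal at each point. For small enough $\delta$ it follows that $\hat c\le z+\epsilon$ on the event, apart from one of arbitrarily small probability. This proves $P(z+\epsilon<Q^*\le\hat c)\to0$.

Finally, assume (2) and take $\alpha'\in(\alpha,1/2)$. Apply part (a) and the result just proved at level $\alpha'$, with $\epsilon=z-\Phi^{-1}(1-\alpha')$. This gives $\limsup P(Q^*>z)\le\alpha'$. Let $\alpha'\downarrow\alpha$. ∎
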